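\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fM}{\mathfrak{M}}
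\newcommand{\bL}{\mathbf{\Lambda}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\Lotimes}{\overset{L}{\otimes}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf Hypertoric category $\cO$ via diagonal quadrics}
\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
We give a short proof of the structure theorem of Braden, Licata, Proudfoot, and Webster for hypertoric category $\cO$. We embed the derived categories of all regular integral blocks in the derived category of sign-graded modules over one complete intersection of diagonal quadrics. Three Koszul complexes over this ring then yield the highest weight structure, Koszul duality, and the fundamental group actions. We also give direct proofs of the statements about centers and cells.
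\end{quote}
}

\section{Introduction}
In this paper we reprove the main theorem of \cite{BLPW12}. A regular integral block of BGG category $\cO$ is highest weight and Koszul, is governed by the geometry of the Springer resolution, and carries two commuting braid group actions. Braden, Licata, Proudfoot, and Webster found a counterpart of this picture in which the enveloping algebra is replaced by the ring $U$ of torus invariants in a Weyl algebra.

A {\bf polarized arrangement} $X=(\Lambda_0,\eta,\xi)$ determines a hypertoric variety $\fM$ of dimension $2d$ with an action of $\bT=\C^\times$, and it has a {\bf Gale dual} $X^!$. A {\bf quantized polarized arrangement} $\bX$ determines a category $\cO(\bX)$ of $U$-modules. All definitions are recalled below. The result is the following \cite[Theorem 1.2]{BLPW12}.

\begin{theorem}\label{main}
Let $\bX$ and $\bX^!$ be regular integral quantized polarized arrangements, linked to Gale dual arrangements $X$ and $X^!$.\footnote{Parts (3) and (5) concern a quantization of the manifold $\fM$, so in those parts $\Lambda_0$ is unimodular. The same hypothesis is in force in \cite[\S 6.2 and \S 7.4]{BLPW12}, where these parts are made precise. We do not use it elsewhere.}
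\begin{enumerate}\setlength{\itemsep}{-1pt}
\item The category $\cO(\bX)$ has a highest weight structure (Theorem \ref{window}).
\item It has a Koszul grading (Theorem \ref{koszul}).
\item Localization identifies it with a category $\cQ_\la$ of modules over a quantization of $\fM$ (Theorem \ref{loc}).
\item Its Yoneda algebra has center $H^*(\fM;\C)$ (Theorem \ref{center}).
\item Support cycles give an isomorphism $K(\cO(\bX))_\C\cong H^{2d}_\bT(\fM;\C)$ that carries the cell filtration to the BBD filtration (Proposition \ref{cycles} and Theorem \ref{bbd}).
\item Twisting and shuffling functors give commuting actions on $D^b(\cO(\bX))$ of $\pi_1(\Upsilon_\C/\mathbb W)$ and $\pi_1(\Upsilon^!_\C/\mathbb V)$. Here $\Upsilon_\C$ and $\Upsilon_\C^!$ are the complexified complements of the discriminantal arrangements of $X$ and $X^!$, and $\mathbb W$ and $\mathbb V$ are the finite symmetry groups of Section \ref{sec:groups} (Theorem \ref{actions}).
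\item The categories $\cO(\bX)$ and $\cO(\bX^!)$ are Koszul dual, and the duality interchanges twisting with shuffling. On simple objects it reverses the highest weight order, interchanges left and right cells, and induces an order-reversing bijection of two-sided cells (Theorems \ref{koszul} and \ref{actions}, Corollary \ref{dualcells}).
\end{enumerate}
\end{theorem}

Our proof takes place over the commutative ring
$$Q=\C[a_1,\dots,a_n]\Big/\Big\langle \textstyle\sum_i w_ia_i^2\ \Big|\ w\perp\Lambda_0\Big\rangle .$$
We consider modules graded by sign vectors, with $a_i$ changing the $i^{\rm th}$ sign. Each sign vector $\al$ gives a free module $P_\al$ and a one-dimensional module $L_\al$. We show that $D^b(\cO(\bX))$ is the {\bf window}
$$\langle P_\al\mid\al\text{ feasible}\rangle\ \cap\ \langle L_\al\mid\al\text{ bounded}\rangle .$$
The BGG functor interchanges $P_\al$ with $L_\al$, and Gale duality interchanges feasibility with boundedness. Koszulity and Koszul duality follow together. Twisting and shuffling functors are the two kinds of adjoint projection from one window to another, so they are interchanged as well.

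\begin{remark}
The proof in \cite{BLPW12} rests on the analysis in \cite{BLPW10} of a quiver algebra, which involves a calculus of taut paths, a quadratic presentation, and an isomorphism with a convolution algebra. The duality of twisting and shuffling then requires a second Koszulity theorem, with a separate topological proof. We need none of these steps, and we quote no result from either paper. The original strategy was extended to oriented matroids by Kowalenko and Mautner \cite{KM}, and Eberhardt and Mautner \cite{EM} prove a related Koszul duality for algebras built from all chambers of an arrangement.
\end{remark}

\begin{remark}
Many of our ingredients have appeared before. Proposition \ref{weights} is due to Musson and Van den Bergh \cite{MVdB}, as is the substance of Proposition \ref{left}. The standard objects and their cubical resolutions, the comparison of $\eta$ with $-\eta$, and the complex of face rings in Section \ref{sec:center} come from \cite{BLPW10}. Section \ref{sec:loc} follows the outline of \cite[\S 6]{BLPW12}, and \cite[\S 8]{BLPW12} notes that the algebras $R$ and $R^!$ below are quadratic dual.

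The passage from Ext-orthogonality to a highest weight structure is standard \cite[\S 3.2--3.3]{BGS}; see also \cite{BB}. Our duality functor is a version of those in \cite{BGG,Kap,BGS}, and Lemma \ref{between} adapts the window arguments of \cite{SVdB,HLS}. Webster \cite{Web} observed that a Koszul duality of sufficiently large ambient categories must interchange twisting and shuffling. C\^ot\'e, Gammage, and Hilburn \cite{CGH} obtain a form of the full faithfulness in Theorem \ref{window} from the results of \cite{BLPW12}. We prove it first and deduce the rest from it.
\end{remark}

\begin{remark}
Besides linear programming and standard homological algebra, we use the presentation of the Deligne groupoid, the Cohen--Macaulay property of balls and spheres, the basic topology of hypertoric varieties \cite{HS,PW}, and the general affinity criterion for quantum Hamiltonian reductions \cite{KR,BK}. Each is stated where it is needed. None of them concerns category $\cO$.
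\end{remark}

\section{Linear programming data}\label{sec:lp}
In this section we fix notation and prove the one combinatorial lemma on which the paper depends.

\subsection{Arrangements and sign vectors}
Let $\Lambda_0\subset\Z^n$ be a direct summand of rank $d$ with real span $V$. As in \cite{BLPW12}, neither $V$ nor $V^\perp$ may contain a coordinate axis. A polarized arrangement consists of $\Lambda_0$ and integral elements $\eta\in\R^n/V$ and $\xi\in V^*=\R^n/V^\perp$. When no variety is involved we allow real $\eta$ and $\xi$. We view $\eta$ as an affine subspace of $\R^n$. For a set $J$ of indices, $H_J\subset\eta$ is the locus where the coordinates in $J$ vanish. The Gale dual of $X$ is $X^!=(\Lambda_0^\perp,-\xi,-\eta)$, and we mark objects attached to it with a superscript $!$.

A {\bf circuit} is a nonzero vector $w\in V^\perp$ of minimal support. The {\bf walls} $w^\perp\subset\R^n/V$ form the {\bf discriminantal arrangement}. We always take $\eta$ to be {\bf regular}, meaning that it lies on no wall; equivalently, each nonempty $H_J$ has codimension $|J|$. We impose the dual condition on $\xi$.

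For $\al\in\{+,-\}^n$, let $\al^J$ be the result of reversing the signs in $J$. Intersecting the closed orthant of sign $\al$ with $\eta$, $V$, and $V^\perp$ gives a polyhedron $\Delta_\al$ and cones $\Sigma_\al$ and $\Sigma^!_\al$. We call $\al$ {\bf feasible} if $\Delta_\al\ne\emptyset$, and {\bf bounded} if $\xi\le0$ on $\Sigma_\al$. By regularity, the second condition forces $\xi<0$ on $\Sigma_\al\smallsetminus\{0\}$. We write $\cF=\cF_\eta$ and $\cB=\cB_\xi$ for these sets of sign vectors and put $\cP=\cF\cap\cB$. We use three standard forms of linear programming duality \cite[Ch.~7]{Sch}.
\begin{itemize}
\item[(LP1)] The vector $\al$ is feasible if and only if $w\cdot\eta\geq0$ for all $w\in\Sigma_\al^!$, and it is enough to test circuits. Hence $\cF=\cB^!$, $\cB=\cF^!$, and $\cP=\cP^!$.
\item[(LP2)] The supports of $\Sigma_\al$ and $\Sigma^!_\al$ are complementary. Thus, with $I_\al:=\supp\Sigma_\al^!$, the span of $\Sigma_\al$ is $F_\al:=\{v\in V\mid v_i=0\text{ for all }i\in I_\al\}$.
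\item[(LP3)] Let $p$ be a vertex of the arrangement in $\eta$, let $b$ be its set of $d$ vanishing coordinates, and let $q$ be the unique vector supported on $b$ with $\xi(v)=-q\cdot v$ for all $v\in V$. Then $p\mapsto\al=\sgn(p+q)$ is a bijection from the vertices to $\cP$, and $p$ maximizes $\xi$ on $\Delta_\al$.
\end{itemize}

\subsection{The partial order}
Write $p_\al$, $b_\al$, $q_\al$ for the data corresponding to $\al\in\cP$. We have $p_\al\cdot q_\al=0$, while $p_\al-p_\be\in V$ is orthogonal to $q_\al-q_\be\in V^\perp$. Therefore
\begin{equation}\label{skew}
\xi(p_\al-p_\be)\;=\;p_\be\cdot q_\al\;=\;-\,p_\al\cdot q_\be .
\end{equation}
Put $\be<\al$ if this number is positive. Gale duality interchanges $p_\al$ with $q_\al$, so it reverses this partial order.

\begin{lemma}\label{signs}
Let $\al,\be\in\cP$ be distinct. If they agree on $b_\al\smallsetminus b_\be$, then $\be<\al$. If they agree on $b_\be\smallsetminus b_\al$, then $\be>\al$. In particular, they disagree at some index that lies in exactly one of $b_\al$ and $b_\be$.
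\end{lemma}

\begin{proof}
The product $p_\be\cdot q_\al$ is a sum over the nonempty set $b_\al\smallsetminus b_\be$, and its $i^{\rm th}$ term has sign $\al_i\be_i$. This proves the first claim, and the second is symmetric to it.
\end{proof}

\section{From weight modules to quadrics}
In this section we recall the definition of $\cO(\bX)$ and express it in terms of the ring $Q$.

\subsection{The category}
The Weyl algebra $\D=\C\langle x_1,\partial_1,\dots,x_n,\partial_n\rangle$ is graded by $\Z^n$. Put $h_i=x_i\partial_i+\frac12$. For $z\in\Z^n$, let $m_z$ be the product of the $x_i^{z_i}$ with $z_i>0$ and the $\partial_i^{-z_i}$ with $z_i<0$, so that $\D_z=m_z\C[h]$. A calculation in one variable shows that, for $v\in\C^n$,
\begin{equation}\label{roots}
(m_{-z}m_z)(v)=0\iff \text{for some $i$, the numbers $v_i$ and $v_i+z_i$ lie in $\Z+\tfrac12$ and differ in sign.}
\end{equation}
The {\bf hypertoric enveloping algebra} is $U=\bigoplus_{z\in\Lambda_0}\D_z$, and $U^+$ is the sum of the terms with $\xi(z)\geq0$.

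An integral quantized polarized arrangement is a triple $\bX=(\Lambda_0,\bL,\xi)$, where $\bL$ is a coset of $\Lambda_0$ in $(\Z+\frac12)^n$. We assume that $\bX$ is {\bf linked} to $X$, which means that $\{\sgn v\mid v\in\bL\}=\cF_\eta$. We will need no other regularity property of $\bL$. Every chamber of the discriminantal arrangement has linked cosets, namely all those far enough from its walls.

Let $U_\la$ be the quotient of $U$ by the central elements $w\cdot(h-v)$, for $w\in V^\perp$ and $v\in\bL$. The category $\cO(\bX)$ consists of the finitely generated, $U^+$-locally finite $U_\la$-modules whose generalized $h$-weights lie in $\bL$. Given a second coset $\bL'$, the {\bf translation bimodule} ${}_{\la'}T_\la$ is $\big(\bigoplus_{z\in\bL'-\bL}\D_z\big)\otimes_UU_\la$.

\subsection{The algebra $R$}
Put $\theta_i=a_i^2$ and $\theta(w)=\sum w_i\theta_i$, and let $Q=\C[a_1,\dots,a_n]/\langle\theta(V^\perp)\rangle$. Then
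\begin{equation}\label{free}
Q=\bigoplus_J\C[V]\,a_J,\qquad\text{where}\quad \C[V]=\C[\theta]/\langle\theta(V^\perp)\rangle\quad\text{and}\quad a_J=\prod_{i\in J}a_i .
\end{equation}
Let $R$ be obtained from $Q$ by adjoining orthogonal idempotents $e_\al$, one for each sign vector, with $\sum e_\al=1$ and $a_ie_\al=e_{\al^i}a_i$. An $R$-module is thus a $Q$-module graded by sign vectors. Its {\bf signs} are the $\al$ for which $e_\al M\neq0$. Let $P_\al=Re_\al\cong Q$, and let $L_\al=P_\al/\langle a_1,\dots,a_n\rangle$.

We grade $R$ by putting $\deg a_i=1$, and we call a module {\bf nilpotent} if all elements of large degree kill it. The anti-involution fixing each $a_i$ and $e_\al$ gives a duality $M\mapsto M^*$ on finite dimensional modules. Finally, put
$$e=e_\eta=\sum_{\al\in\cF_\eta}e_\al\qquad\text{and}\qquad R_\eta=eRe.$$

\begin{proposition}\label{weights}
The finitely generated $U_\la$-modules that are sums of generalized weight spaces with weights in $\bL$ form a category equivalent to that of finite dimensional nilpotent $R_\eta$-modules, with $M_v\cong e_{\sgn v}M$. The objects of $\cO(\bX)$ are those whose signs are all bounded. Tensoring with ${}_{\la'}T_\la$ corresponds to tensoring with $e_{\eta'}Re_\eta$.
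\end{proposition}

\begin{proof}
Form a category $\cC$ with object set $(\Z+\frac12)^n$ as follows. Complete $\D_{v'-v}=m_{v'-v}\C[h]$ at the point $v$, write $\theta_i=h_i-v_i$, and divide by $\theta(V^\perp)$. The result is $\Hom(v,v')$, and composition comes from $\D$. The $\theta_i$ commute with all morphisms. A $U_\la$-module with generalized weights in $\bL$ is the same as a representation of the full subcategory on $\bL$ in which the $\theta_i$ are locally nilpotent.

The arrow $x_i$ leaving $v$ and the arrow $\partial_i$ returning to $v$ compose in either order to $\theta_i+v_i+\frac12$. They are therefore invertible unless $v_i=-\frac12$, so $v$ is isomorphic to $\frac12\sgn v$. The full subcategory on $\{\pm\frac12\}^n$ is the completion of $R$, with $a_i$ given by $x_i$ in one direction and $\partial_i$ in the other. By linkage, the full subcategory on $\bL$ is equivalent to the completion of $R_\eta$. The translation bimodule becomes the bimodule of morphisms from $\bL$ to $\bL'$. Finite generation corresponds to finite dimension because $R$ is finite over $\C[\theta]$.

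If all signs of $M$ are bounded, then only finitely many weights lie above any given level of $\xi$, so $U^+$ acts locally finitely. If $M$ has an unbounded sign $\al$, choose $z\in\Sigma_\al\cap\Lambda_0$ with $\xi(z)>0$. Every power of $m_z\in U^+$ is injective on the weight spaces of sign $\al$, so $U^+$ does not act locally finitely.
\end{proof}

The simple $U_\la$-module $L_\al^\bL$ corresponding to $L_\al$ is easy to describe. Let $\D_{(\al)}$ be the quotient of $\D$ by the left ideal generated by the $\partial_i$ with $\al_i=+$ and the $x_i$ with $\al_i=-$. It has a one-dimensional weight space at each $v\in(\Z+\frac12)^n$ of sign $\al$, and $L_\al^\bL$ is the sum of those with $v\in\bL$.

\section{Category $\cO$ as a window}
In this section we prove that $\cO(\bX)$ is highest weight and Koszul, and we identify its Koszul dual.

\subsection{Standard modules}
For $\al\in\cP$, put
$$S_\al:=P_\al/\langle a_i\mid i\in b_\al\rangle .$$
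The coordinates in $b_\al$ form a basis of $V^*$. By \eqref{free}, the $a_i$ with $i\in b_\al$ are therefore a regular sequence in $Q$, and $S_\al\cong\bigotimes_{i\notin b_\al}\C[a_i]/\langle a_i^2\rangle$. This has two consequences.
\begin{itemize}
\item The Koszul resolution of $S_\al$ has terms $P_{\al^J}$ with $J\subset b_\al$. These sign vectors are feasible, since their orthants contain $p_\al$.
\item The composition factors of $S_\al$ are the $L_{\al^J}$ with $J\cap b_\al=\emptyset$, each occurring once. These sign vectors are bounded, since their orthants contain $q_\al$.
\end{itemize}

\begin{lemma}\label{orth}
For $\al,\be\in\cP$, the space $\Ext^*_{R_\eta}(eS_\al,eS_\be^*)$ is zero if $\al\neq\be$, and is $\C$ in degree zero if $\al=\be$.
\end{lemma}

\begin{proof}
Since its terms are feasible, the Koszul resolution remains projective after applying $e$. The Ext groups are thus the cohomology of $\bigoplus_{J\subset b_\al}e_{\al^J}S_\be^*$ with the Koszul differential. Write $S_\be^*=\bigotimes_iN_i$. For $i\in b_\be$, the factor $N_i$ is a line of sign $\be_i$. Otherwise it has one line of each sign, and $a_i$ maps the line of sign $-\be_i$ onto the line of sign $\be_i$. Our complex is the tensor product of the complexes
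$$\big[\,e_{\al_i}N_i\xrightarrow{\;a_i\;}e_{-\al_i}N_i\,\big]\quad(i\in b_\al)\qquad\text{and}\qquad e_{\al_i}N_i\quad(i\notin b_\al).$$
If $\al=\be$, every factor is $\C$ in degree zero. If not, the index supplied by Lemma \ref{signs} gives an acyclic factor.
\end{proof}

\subsection{The window}
Let $D(R)$ be the derived category of $R$-modules. Angle brackets around a set of objects will denote the thick subcategory that they generate.

\begin{definition}
The {\bf window} of $X$ is
$$\cW=\cW(\eta,\xi):=\langle P_\al\mid\al\in\cF_\eta\rangle\cap\langle L_\al\mid\al\in\cB_\xi\rangle\subset D(R).$$
\end{definition}

The functor $e\colon D(R)\to D(R_\eta)$ has the fully faithful left adjoint $j=j_\eta=Re\Lotimes_{R_\eta}-$, and $jeM\cong M$ for all $M\in\langle P_\al\mid\al\in\cF\rangle$. Let $A=A(\eta,\xi)$ and $\bar R$ be the quotients of $R_\eta$ and $R$ by the ideals generated by their unbounded idempotents.

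\begin{theorem}\label{window}\mbox{}
\begin{enumerate}\setlength{\itemsep}{-1pt}
\item The algebra $A$ is finite dimensional, and $\cO(\bX)\simeq A\text{-}\mathrm{mod}$ is highest weight for the order $<$, with standard objects $eS_\al$.
\item The functor $D^b(A)\to D(R_\eta)$ is fully faithful, and $e$ and $j$ are inverse equivalences between $\cW$ and $D^b(A)$. The modules $S_\al$ generate $\cW$.
\item We have $j(A)\cong\bar Re$. In particular, $A=e\bar Re$.
\end{enumerate}
\end{theorem}

\begin{proof}
All Ext groups in this proof are over $R_\eta$. The module $eS_\al$ lies in $\cO(\bX)$ and has simple top $L_\al$. By Lemma \ref{signs}, its other composition factors are smaller than $\al$. The same lemma and the Koszul resolution show that $\Ext^1(eS_\al,L_\be)=0$ for $\be\in\cP$ unless $\be>\al$. Hence $\Ext^1(eS_\al,eS_\be)=0$ unless $\be>\al$.

Start with $P=eS_\al$, and run through the $\be>\al$ in an increasing order, each time replacing $P$ with its universal extension by $eS_\be$. The resulting object $P$ of $\cO(\bX)$ surjects onto $eS_\al$, with kernel filtered by modules $eS_\be$ with $\be>\al$. For every $\be\in\cP$ we have $\Ext^1(P,eS_\be)=0$ by construction, and $\Ext^{>0}(P,eS_\be^*)=0$ by Lemma \ref{orth}. Now consider the exact sequences
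\begin{gather*}
\Ext^1(P,eS_\be)\to\Ext^1(P,L_\be)\to\Ext^2(P,\operatorname{rad}eS_\be),\\
\Ext^{k-1}(P,eS^*_\be/L_\be)\to\Ext^k(P,L_\be)\to\Ext^k(P,eS_\be^*)\qquad(k\geq2).
\end{gather*}
By induction on $\be$, they show that $\Ext^{>0}(P,L_\be)=0$ for all $\be\in\cP$. In particular $P$ is projective in $\cO(\bX)$, which is therefore highest weight. Each truncation $(A/A_{>k})e_\al$ is an object of $\cO(\bX)$ with top $L_\al$, hence a quotient of $P$. So $A$ is finite dimensional, and (1) follows from Proposition \ref{weights}.

The module $A$ is a summand of a sum of objects $P$ as above, so $\Ext^{>0}(A,M)=0$ for all $M\in\cO(\bX)$. It follows that $D^b(A)\to D(R_\eta)$ is fully faithful, with image $\langle L_\al\mid\al\in\cP\rangle=\langle eS_\al\mid \al\in\cP\rangle$. The functor $e$ embeds $\cW$ in this category, and $S_\al\in\cW$. This proves (2).

Finally, $j(P)$ is a module filtered by the $S_\be$, so $j(A)$ is a module with bounded signs. It is the quotient of $Re$ by a submodule generated by elements of unbounded sign. It is therefore the largest quotient of $Re$ with bounded signs, which is $\bar Re$.
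\end{proof}

The modules $P_\al$, $L_\al$, and $S_\al$ are graded, and ungraded Ext groups between finitely generated graded modules are direct sums of graded ones. Thus (2) also holds for the graded window $\cW_{\gr}$, defined by allowing all grading shifts of the generators.

\subsection{Koszul duality}
Put $\epsilon_i=\sum_\al\al_1\cdots\al_{i-1}e_\al$. The elements $\epsilon_ia_i$ anticommute with each other and square to $\theta_i$. For a finitely generated graded $R$-module $M$, define a complex of graded projective $R^!$-modules by
$$\kappa(M)=\bigoplus_kQ^!\otimes(M_k)^*,\qquad\delta=\sum_ia_i^!\otimes(\epsilon_ia_i)^* .$$
Here $(e_\al M_k)^*$ has sign $\al$, internal degree $k$, and cohomological degree $-k$. We have $\delta^2=\sum\theta_i^!\otimes\theta_i^*=0$, because the dot product vanishes on $V^\perp\times V$. The functor $\kappa$ is exact and contravariant, so it extends to the bounded derived category. If $\langle1\rangle$ raises internal degrees by one, then $\kappa(M\langle1\rangle)\cong\kappa(M)\langle1\rangle[1]$.

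\begin{lemma}\label{bgg}
We have $\kappa(L_\al)=P_\al^!$ and $\kappa(P_\al)\cong L^!_\al$. If $M$ is perfect, then $\Hom(M,N)\to\Hom(\kappa N,\kappa M)$ is bijective for all $N$.
\end{lemma}

\begin{proof}
The first formula holds by definition. By \eqref{free}, $\kappa(P_\al)$ is a sum of copies of $E=\C[V^\perp]\otimes\C[V]^*$ indexed by the symbols $a^!_{J'}\otimes a_J^*$, where $\C[V]^*$ is the graded dual. The $i^{\rm th}$ term of $\delta$ changes the membership of $i$ in both $J$ and $J'$. The complex thus splits according to the symmetric difference of $J$ and $J'$.

Consider a summand for which this difference contains some index $i$. It is the sum of the part with $i\in J\smallsetminus J'$ and the part with $i\in J'\smallsetminus J$. The component of $\delta$ from the first part to the second is bijective, so the summand is acyclic.

The summand with $J=J'$ is $E\otimes\bigwedge\C^n$. If $u_1,\dots,u_n$ is the standard basis of $\C^n$, then after adjusting signs the differential is $\sum_i\theta_i^*\,(u_i\wedge-)+\sum_i\theta_i^!\,\iota_{u_i}$. Pass to an orthonormal basis adapted to $\R^n=V\oplus V^\perp$. The complex becomes the tensor product of the dual Koszul complex of $\C[V]$ with the Koszul complex of $\C[V^\perp]$. Its cohomology is $\C$ in degree zero, which proves the second formula.

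For the last claim it suffices to take $M=P_\al$ and $N$ a module, and to sum over all shifts. The differential of $\kappa N$ vanishes modulo the $a_i^!$, so $\Hom^*(\kappa N,L_\al^!)=e_\al N$. The map in question is then the identity of $e_\al N$.
\end{proof}

\begin{theorem}\label{koszul}
The functor $\kappa$ is an anti-equivalence from $\cW_{\gr}$ to $\cW^!_{\gr}$. The induced anti-equivalence from $D^b_{\gr}(A)$ to $D^b_{\gr}(A^!)$ sends $L_\al$ to $A^!e_\al$ and $Ae_\al$ to $L_\al^!$. The algebra $A$ is Koszul, and its Yoneda algebra is $A^!$.
\end{theorem}

\begin{proof}
By Lemma \ref{bgg} and (LP1), $\kappa$ embeds $\cW_{\gr}$ fully faithfully in $\cW_{\gr}^!$. Any $N\in\cW^!_{\gr}$ is an iterated cone of shifts of the $L_\al^!$ with $\al\in\cF$, so $N\cong\kappa M$ for some $M\in\langle P_\al\mid\al\in\cF\rangle$. The space $e_\al H^*(M)=\Hom^*(N,L_\al^!)$ is finite dimensional, and it vanishes unless $\al\in\cF^!=\cB$. Hence $M\in\cW_{\gr}$.

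For $\al\in\cP$ and $M\in\cW_{\gr}$, we have
$$\Hom(M,jL_\al)=\Hom(M,L_\al)\qquad\text{and}\qquad\Hom(j(Ae_\al),M)=\Hom(P_\al,M).$$
By Lemma \ref{bgg}, $\kappa$ interchanges these two universal properties, which proves the second assertion. Consequently
$$\Hom\big(L_\al,L_\be\langle k\rangle[i]\big)\cong\Hom\big(A^!e_\be\langle k\rangle[k-i],A^!e_\al\big)$$
in the derived categories of $A$ and $A^!$. This vanishes for $i\ne k$ and equals $e_\be A^!_ke_\al$ for $i=k$. The identification respects composition, and $A^!$ is isomorphic to its opposite.
\end{proof}

The induced bijection of simple objects is the identity of $\cP=\cP^!$. By \eqref{skew}, it reverses the highest weight order.

\section{Twisting and shuffling}
In this section we fix $\Lambda_0$ and let $\eta$ and $\xi$ vary. The ring $R$ does not change, so all of the windows lie in one category.

\subsection{The functors as adjoints}
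The {\bf twisting functor} $\Phi_\eta^{\eta'}\colon D^b(A(\eta,\xi))\to D^b(A(\eta',\xi))$ is the left derived functor of translation on category $\cO$. By Proposition \ref{weights} and Theorem \ref{window}(3), it is $e_{\eta'}j_\eta$. As a functor between windows it is therefore $j_{\eta'}e_{\eta'}$, and the counit $\Phi M\to M$ gives
\begin{equation}\label{tw}
\Hom(N,\Phi_\eta^{\eta'}M)=\Hom(N,M)\qquad\text{for }M\in\cW(\eta,\xi),\ N\in\cW(\eta',\xi).
\end{equation}

The {\bf shuffling functor} $\Psi_\xi^{\xi'}$ includes category $\cO$ into the category of pro-weight modules, and then applies the left derived functor of the largest quotient lying in category $\cO$ for $\xi'$. Pro-weight modules are finitely generated modules over the completion of $R_\eta$, and completion is flat, so $\Psi_\xi^{\xi'}=A(\eta,\xi')\Lotimes_{R_\eta}-$. It preserves boundedness because objects of $e\cW$ are perfect over $R_\eta$. By Theorem \ref{window}(2), the unit $M\to\Psi M$ gives
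\begin{equation}\label{sh}
\Hom(\Psi_\xi^{\xi'}M,N)=\Hom(M,N)\qquad\text{for }M\in\cW(\eta,\xi),\ N\in\cW(\eta,\xi').
\end{equation}
Both functors have evident graded versions. The functor $\kappa$ interchanges the universal properties \eqref{tw} and \eqref{sh}, so
\begin{equation}\label{exchange}
\kappa\circ\Phi_\eta^{\eta'}\cong\Psi_{-\eta}^{-\eta'}\circ\kappa\qquad\text{and}\qquad\kappa\circ\Psi_\xi^{\xi'}\cong\Phi_{-\xi}^{-\xi'}\circ\kappa,
\end{equation}
with units corresponding to counits.

\subsection{Crossing walls}
We say that $\eta'$ lies {\bf between} $\eta$ and $\eta''$ if no wall separates it from both.

\begin{lemma}\label{between}
If $\eta'$ lies between $\eta$ and $\eta''$, then the counit $e_{\eta''}j_{\eta'}e_{\eta'}M\to e_{\eta''}M$ is an isomorphism for all $M\in\langle P_\al\mid\al\in\cF_\eta\rangle$. In particular, $\Phi_{\eta'}^{\eta''}\Phi_\eta^{\eta'}\cong\Phi_\eta^{\eta''}$.
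\end{lemma}

\begin{proof}
The objects of $D(R)$ for which the map is an isomorphism form a thick subcategory $\mathcal T$. It contains $P_\al$ for $\al\in\cF_{\eta'}$, and it contains every object killed by both $e_{\eta'}$ and $e_{\eta''}$.

After a perturbation, the segment $(\eta_t)_{0\le t\le1}$ from $\eta$ to $\eta'$ meets the walls one at a time. If $\al$ is feasible at some time, let $t(\al)$ be the last such time. We show that $P_\al\in\mathcal T$ by downward induction on $t=t(\al)$, the case $t=1$ being known.

Suppose that $t<1$. By (LP1), there is a circuit $w\in\Sigma_\al^!$ for which $w\cdot\eta_s$ passes from positive to negative at $s=t$. Then $w\cdot\eta'<0$, and $w\cdot\eta''<0$ by hypothesis. Form the Koszul complex of $P_\al$ on the $a_i$ with $i\in\supp w$. Its terms are the $P_{\al^J}$ with $J\subset\supp w$.

If $\be_i\neq\al_i$ for some $i\in\supp w$, then $a_i\colon e_\be P_{\al^{J\cup i}}\to e_\be P_{\al^J}$ is bijective for all $J\not\ni i$ by \eqref{free}, so the part of the complex with sign $\be$ is acyclic. Every other $\be$ has $w\in\Sigma_\be^!$, so it is infeasible for $\eta'$ and $\eta''$. The complex therefore lies in $\mathcal T$.

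At time $t$, the coordinates in $\supp w$ vanish on $\Delta_\al$, so every $\al^J$ is feasible. If $J\neq\emptyset$, then $w\notin\Sigma^!_{\al^J}$, so $\al^J$ remains feasible a little longer, and $P_{\al^J}\in\mathcal T$ by induction. The one remaining term $P_\al$ must lie in $\mathcal T$ as well.
\end{proof}

\begin{proposition}\label{equiv}
The functors $\Phi_\eta^{\eta'}$ and $\Psi_\xi^{\xi'}$ are equivalences, and they commute with each other. If $\xi'$ lies between $\xi$ and $\xi''$, then $\Psi_{\xi'}^{\xi''}\Psi_\xi^{\xi'}\cong\Psi_\xi^{\xi''}$.
\end{proposition}

\begin{proof}
Define $\cW(\eta,-)$ like $\cW(\eta,\xi)$, but allowing all of the $L_\al$. Every sign vector is bounded for some $\xi$. Hence $e_\eta$ identifies $\cW(\eta,-)$ with $\langle L_\al\mid\al\in\cF_\eta\rangle\subset D(R_\eta)$, and the windows $\cW(\eta,\xi)$ generate it. The formula $j_{\eta'}e_{\eta'}$ extends $\Phi_\eta^{\eta'}$ to this category. Let $\bullet$ stand for either $\xi$ or $-$.

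Replacing $\eta$ by $-\eta$ negates each vertex $p$ and leaves the vector $q$ unchanged. The explicit form of $S_\al$ then shows that the $S_\al^*$ are the standard modules for $(-\eta,\xi)$. Thus duality carries $\cW(-\eta,\bullet)$ onto $\cW(\eta,\bullet)$. It also commutes with $e_\eta$ and preserves $e_\eta\cW(\eta,\bullet)$. Therefore
$$\Phi_{-\eta}^\eta\cong j_\eta\circ *\circ e_\eta\circ *\colon\ \cW(-\eta,\bullet)\to\cW(\eta,\bullet)$$
is an equivalence. Every parameter lies between any two opposite parameters, so Lemma \ref{between} shows that $\Phi_{\eta'}^{-\eta}\Phi_\eta^{\eta'}$ and $\Phi_\eta^{\eta'}\Phi_{-\eta'}^\eta$ are equivalences. Hence so is $\Phi_\eta^{\eta'}\colon\cW(\eta,\bullet)\to\cW(\eta',\bullet)$.

For $M\in\cW(\eta,\xi)$ and $N\in\cW(\eta,\xi')$, we now have
$$\Hom(\Phi\Psi M,\Phi N)=\Hom(\Psi M,N)=\Hom(M,N)=\Hom(\Phi M,\Phi N)=\Hom(\Psi\Phi M,\Phi N),$$
so $\Phi\Psi\cong\Psi\Phi$.

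All of this holds equally for graded modules. By \eqref{exchange}, the graded shuffling functors are equivalences, and the unit induces an isomorphism $\Psi_\xi^{\xi''}\to\Psi_{\xi'}^{\xi''}\Psi_\xi^{\xi'}$ when $\xi'$ lies between $\xi$ and $\xi''$. The ungraded statements follow, because gradable objects generate each window and their ungraded Hom spaces are sums of graded ones.
\end{proof}

\subsection{The fundamental groups}\label{sec:groups}
Let $\mathbb W$ and $\mathbb V$ be the groups of signed permutation matrices that fix $V$ and $V^\perp$ pointwise, respectively. They commute, and Gale duality interchanges them. The group $\mathbb W$ is generated by reflections \cite[1.12]{Hum}, whose roots are circuits, so it acts freely on the complexified complement $\Upsilon_\C$ of the walls.

An element $s$ of either group lifts to an automorphism of $\D$ preserving $U$: permute the variables, and apply $(x_i,\partial_i)\mapsto(\partial_i,-x_i)$ for each sign change. This lift acts on the category $\cC$ of Proposition \ref{weights} and preserves $\{\pm\frac12\}^n$, so it acts on $R$. Up to conjugation by a unit of degree zero, the automorphism is
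$$e_\al\mapsto e_{s\al},\qquad a_i\mapsto c_ia_{s(i)},$$
where $c_i=\sqrt{-1}$ if $s$ changes the $i^{\rm th}$ sign and $c_i=1$ otherwise. These automorphisms compose correctly up to sign changes of the $a_i$, which are inner. We obtain equivalences $s_*\colon\cW(\eta,\xi)\to\cW(s\eta,s\xi)$ with $s_*s'_*\cong(ss')_*$.

General twisting functors are composites of the $\Phi_\eta^{\eta'}$ and the $s_*$ with $s\in\mathbb W$. General shuffling functors are composites of the $\Psi_\xi^{\xi'}$ and the $s_*$ with $s\in\mathbb V$. As in \cite{BLPW12}, group actions are taken up to isomorphism of functors.

\begin{theorem}\label{actions}
Twisting and shuffling functors define commuting actions of $\pi_1(\Upsilon_\C/\mathbb W)$ and $\pi_1(\Upsilon_\C^!/\mathbb V)$ on $D^b(\cO(\bX))$. Their graded versions are interchanged by $\kappa$.
\end{theorem}

\begin{proof}
Choose a base point in each real chamber. The fundamental groupoid of $\Upsilon_\C$ on these points is generated by morphisms $g_\eta^{\eta'}$, subject to the relations $g_{\eta'}^{\eta''}g_\eta^{\eta'}=g_\eta^{\eta''}$ for $\eta'$ between $\eta$ and $\eta''$ \cite{Sal,Par}. By Lemma \ref{between} and Proposition \ref{equiv}, it acts through the $\Phi_\eta^{\eta'}$. Transport of structure gives $s_*\Phi_\eta^{\eta'}\cong\Phi_{s\eta}^{s\eta'}s_*$ and $s_*\Psi_\xi^{\xi'}\cong\Psi_{s\xi}^{s\xi'}s_*$. The action thus extends to the semidirect product with $\mathbb W$, which is equivalent to the fundamental groupoid of $\Upsilon_\C/\mathbb W$. The same argument applies to shuffling. Since $\mathbb W$ fixes $\xi$ and $\mathbb V$ fixes $\eta$, these formulas and Proposition \ref{equiv} show that the two actions commute.

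Given \eqref{exchange}, it remains to see that $\kappa s_*\cong s_*\kappa$. For a module $M$, the two complexes have the same terms, and their differentials differ by a sign attached to each edge of the cube $\{+,-\}^n$. These signs do not depend on $M$. They multiply to $1$ around each square, since distinct terms of either differential anticommute. They can therefore be removed by rescaling each $e_\al M$ by a sign.
\end{proof}

\section{Hypertoric varieties and the center}
In this section we introduce the variety $\fM$ and compare its cohomology with the center of $A^!$.

\subsection{The varieties}
Filter $\D$ by total degree, so that $\gr\D=\C[x_1,y_1,\dots,x_n,y_n]=\C[T^*\C^n]$. The torus $K$ with character lattice $\Z^n/\Lambda_0$ acts on $T^*\C^n$, and the zero fiber $\mu^{-1}(0)$ of its moment map is cut out by the functions $\sum w_ix_iy_i$ with $w\in V^\perp$. Put
$$\fM=\operatorname{Proj}\bigoplus_{r\geq0}\C[\mu^{-1}(0)]_{r\eta}\qquad\text{and}\qquad\fM_0=\Spec\C[\mu^{-1}(0)]^K=\Spec\gr U_\la .$$
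The natural map $\nu\colon\fM\to\fM_0$ is projective and surjective. By \cite[Theorem 1.1]{HS},
\begin{equation}\label{coh}
H^*(\fM;\C)\cong G/\langle\theta(V)\rangle,\qquad\text{where}\quad G:=\C[\theta]\Big/\Big\langle\prod_{i\in J}\theta_i\ \Big|\ H_J=\emptyset\Big\rangle .
\end{equation}

Let $W_\al\subset T^*\C^n$ be the coordinate Lagrangian with $\C[W_\al]=\gr\D_{(\al)}$. For feasible $\al$, its quotient is an irreducible Lagrangian $C_\al\subset\fM$, whose image in $\fM_0$ is
$$C_{0,\al}=\Spec\C[W_\al]^K=\Spec\C[\Sigma_\al\cap\Lambda_0].$$

\subsection{The center}\label{sec:center}
We first use the twisting functors to remove the idempotent $e$.

\begin{lemma}\label{centerlemma}
Multiplication by $e$ is an isomorphism $Z(\bar R)\to Z(A)$.
\end{lemma}

\begin{proof}
By Theorem \ref{window}(3), the equivalence $\Phi_{\eta'}^\eta$ sends $e_{\eta'}\bar Re_{\eta'}$ to $e\bar Re_{\eta'}$. Right multiplication is therefore a bijection
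$$e_\al\bar Re_\be\to\Hom_A(e\bar Re_\al,\,e\bar Re_\be)$$
whenever $\al$ and $\be$ are feasible for a common regular $\eta'$. This applies if $\be=\al$ or $\be=\al^i$. Indeed, the $i^{\rm th}$ coordinate hyperplane surjects onto $\R^n/V$, so we may take $\eta'$ through a generic point of the $i^{\rm th}$ facet of the orthant of $\al$.

Given $z\in Z(A)$, there is thus a unique $z_\al\in e_\al\bar Re_\al$ with $zm=mz_\al$ for all $m\in e\bar Re_\al$. Moreover $z_\al a_i=a_iz_{\al^i}$, because the two sides induce the same map. So $\sum z_\al$ is central, and it is the only central lift of $z$.
\end{proof}

\begin{theorem}\label{center}
There is a graded algebra isomorphism $Z(A^!)\cong H^*(\fM;\C)$.
\end{theorem}

\begin{proof}
By Lemma \ref{centerlemma}, we must find the center of $\bar R^!=R^!/\langle e_\al\mid\al\notin\cF\rangle$. We drop the superscripts from its variables. For a closed face $f$ of the arrangement in $\eta$, let $G_f$ be the quotient of $\C[\theta]$ by the monomials whose support $J$ satisfies $f\cap H_J=\emptyset$.

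Before we impose the relations $\theta(V)$, a monomial in $\C[a]e_\al$ with support $J$ survives exactly when $\al^{J'}$ is feasible for all $J'\subset J$. By convexity and induction on $J$, this means that $\Delta_\al\cap H_J\ne\emptyset$. Hence
$$e_\al\bar R^!e_\al=G_{\Delta_\al}/\langle\theta(V)\rangle\qquad\text{and}\qquad e_{\al^i}\bar R^!e_\al=a_i\cdot G_{\Delta_\al\cap H_i}/\langle\theta(V)\rangle .$$
Consider the complex
\begin{equation}\label{faces}
0\to G\to\bigoplus_{\dim f=d}G_f\xrightarrow{\ \rho\ }\bigoplus_{\dim f=d-1}G_f\to\dots\to\bigoplus_{\dim f=0}G_f\to0,
\end{equation}
whose maps are the natural quotients with cellular incidence signs. The formulas above say that $Z(\bar R^!)$ is the kernel of the reduction of $\rho$ modulo $\theta(V)$.

We check that \eqref{faces} is exact one monomial at a time. A monomial of $G$ with support $J$ survives on the faces that meet $H_J$. By regularity, such a face is specified by a face of $H_J$ and an arbitrary element of $\{+,0,-\}^J$. These faces thus span the tensor product of the cellular Borel--Moore complex of the affine space $H_J$ with $|J|$ copies of a surjection $\C^2\to\C$. Its homology is one-dimensional and is spanned by the sum of the chambers, as required.

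Each $G_f$ is a polynomial ring over the face ring of the normal fan of $f$, and this fan triangulates a ball or a sphere. So $G_f$ is Cohen--Macaulay of dimension $d$ \cite[II.4]{Sta}. Its maximal simplices are among the sets $b_\al$, and $V\to\R^{b_\al}$ is bijective, so $\theta(V)$ is a linear system of parameters \cite[III.2.4]{Sta}. Every $G_f$ is therefore free over the symmetric algebra of $V$. It follows that \eqref{faces} splits over that algebra and remains exact modulo $\theta(V)$. The theorem now follows from \eqref{coh}.
\end{proof}

\section{Localization}\label{sec:loc}
In this section $\Lambda_0$ is {\bf unimodular}: its image in each $\Z^I$ is a direct summand. The vertices $p_\al$ are then lattice points. Moreover,
\begin{equation}\label{uni}
\text{each $v\in\bL+V_\C$ agrees with some point of $\bL$ on the set $I(v):=\{i\mid v_i\in\Z+\tfrac12\}$.}
\end{equation}

\subsection{Charts and sheaves}
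For $\al\in\cP$, consider the open set in $\fM$ on which the coordinates of $W_\al$ with indices outside $b_\al$ are nonzero. We can use $K$ to set them equal to $1$, and the moment map equations to eliminate their partners. This identifies the open set with $T^*\C^{b_\al}$. These charts cover $\fM$, since each face of the arrangement has a vertex.

Let $\bT$ act through $\xi$. In the chart of $\al$, the functions $x_i$ and $y_i$ have weights $-(q_\al)_i$ and $(q_\al)_i$. The fixed points are thus the origins $o_\al$, and the points that flow to $o_\al$ as $t\to0$ form the part of $C_\al$ in the chart. Let $\fM_0^+\subset\fM_0$ be the zero set of the functions of positive weight. Since $\nu$ is proper, the {\bf relative core} $\fM^+:=\nu^{-1}(\fM_0^+)$ is the set of points that have a limit. Hence
$$\fM^+=\bigcup_{\al\in\cP}C_\al\qquad\text{and}\qquad\fM_0^+=\bigcup_{\al\in\cP}C_{0,\al}.$$

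Hamiltonian reduction of the Moyal quantization of $T^*\C^n$ gives a sheaf $\cU_\la$ of $\C(\!(\hbar^{1/2})\!)$-algebras on $\fM$, with a subalgebra $\cU_\la(0)$ that deforms the structure sheaf \cite[\S 2]{KR}. It is equivariant for the group $\bS=\C^\times$ that scales $T^*\C^n$, and its ring $\Gamma_\bS(\cU_\la)$ of invariant sections is $U_\la$. An equivariant module is {\bf good} if it has a coherent equivariant $\cU_\la(0)$-lattice. Put $\Loc=\cU_\la\otimes_{U_\la}-$. We use the following criterion, which is the specialization to $\fM$ of a general theorem on Hamiltonian reductions.

\begin{theorem}[{\cite[\S 2]{KR}, \cite[\S 3--4]{BK}}]\label{affine}
Suppose that, for every $r\geq0$ and $\bL'=\bL+r\eta$, the multiplication maps ${}_\la T_{\la'}\otimes{}_{\la'}T_\la\to U_\la$ and ${}_{\la'}T_\la\otimes{}_\la T_{\la'}\to U_{\la'}$ are surjective. Then $\Loc$ and $\Gamma_\bS$ are inverse equivalences between finitely generated $U_\la$-modules and good $\cU_\la$-modules.
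\end{theorem}

Lift $\xi$ to a linear combination $\hat\xi$ of the $h_i$. Let $\cQ_\la$ be the category of good modules that are supported on $\fM^+$ and have a lattice preserved by $\hat\xi$.

\begin{theorem}\label{loc}
The functors $\Loc$ and $\Gamma_\bS$ are inverse equivalences between $\cO(\bX)$ and $\cQ_\la$.
\end{theorem}

\begin{proof}
We first show that $\bL'=\bL+r\eta$ is linked to $\eta$. If $v\in\bL$ has sign $\al$ and $p$ is a vertex of $\Delta_\al$, then $v+rp\in\bL'$ has sign $\al$. Conversely, let $w$ be a circuit with $w\cdot\eta>0$. Some feasible sign vector agrees with $w$ on $\supp w$, so $w\cdot\bL>0$ and hence $w\cdot\bL'>0$. By (LP1), all signs that occur in $\bL'$ are feasible for $\eta$.

Given $v\in\bL+V_\C$, choose $v'\in\bL$ as in \eqref{uni}, and choose $z\in\bL'-\bL$ with $\sgn(v'+z)=\sgn v'$. By \eqref{roots}, $m_{-z}m_z$ does not vanish at $v$. By the Nullstellensatz, these products generate the unit ideal of $U_\la$. The same holds with $\bL$ and $\bL'$ reversed, so Theorem \ref{affine} applies. It remains to match the two subcategories.

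Let $M\in\cO(\bX)$. A finite dimensional $h$-stable generating subspace gives a $\hat\xi$-stable good filtration of $M$ and a $\hat\xi$-stable lattice in $\Loc M$. The reduction of this lattice is a quotient of $\nu^*\gr M$. The weights of $M$ are bounded above, so functions of positive weight act nilpotently on $\gr M$. Thus $\Loc M\in\cQ_\la$.

Conversely, let $\cM\in\cQ_\la$ and $M=\Gamma_\bS(\cM)$. A $\hat\xi$-stable lattice filters $M$, and $\gr M$ embeds in the $\bS$-finite sections of the reduction of the lattice. Since $\nu$ is proper, $\gr M$ is a finitely generated module supported on $\fM_0^+$. For $\al\in\cP$, the weights of $\C[\Sigma_\al\cap\Lambda_0]$ are nonpositive and have finite multiplicity. So $M$ is a sum of finite dimensional generalized eigenspaces for $\hat\xi$, with eigenvalues bounded above. In particular, it is $U^+$-locally finite.

Let $v$ be a weight of $M$. If $V\to\R^{I(v)}$ had a kernel, then regularity of $\xi$ would give $z\in\Lambda_0$ vanishing on $I(v)$ with $\xi(z)>0$. By \eqref{roots}, all powers of $m_z$ would be injective on $M_v$, which is impossible. So the map is injective, and \eqref{uni} gives $v\in\bL$.
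\end{proof}

\subsection{Support cycles}
Let $\cc\colon K(\cO(\bX))_\C\to H^{2d}_\bT(\fM;\C)$ send $M$ to the class of the support cycle of the reduction of any lattice in $\Loc M$. The target carries the {\bf integration pairing}, in which a product of two classes is integrated by the fixed point formula.

\begin{proposition}\label{cycles}
The map $\cc$ is an isomorphism. It sends $L_\al^\bL$ to $[C_\al]$, and it identifies the Euler form with $(-1)^d$ times the integration pairing.
\end{proposition}

\begin{proof}
Microlocalize $\D_{(\al)}$, restrict it to the semistable locus, and take invariants for the action of $K$ that fixes the weight spaces in $\bL$. This gives a good module $\mathcal L$ with a lattice whose reduction is a line bundle on $C_\al$. Its sections contain $L_\al^\bL$, so the simple object $\Loc L_\al^\bL$ embeds in $\mathcal L$. The induced lattice reduces to a nonzero subsheaf of the line bundle. Hence $\cc(L_\al^\bL)=[C_\al]$.

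Identify $H^{2d}_\bT(o_\ga)$ with $\C$. The charts show that $[C_\be]$ restricts at $o_\ga$ to $\prod_{i\in b_\ga}(-\be_i(q_\ga)_i)$ if $\be$ agrees with $\ga$ outside $b_\ga$, and to zero otherwise. Every sign vector of the first kind is feasible. Now $\cc(eS_\al)$ is the sum of the $[C_\be]$ over feasible $\be$ that agree with $\al$ on $b_\al$. If $\ga\ne\al$, reversing a fixed sign in $b_\ga\smallsetminus b_\al$ cancels the contributions at $o_\ga$ in pairs. At $o_\al$, only $\be=\al$ contributes.

The cohomology of $\fM$ is even, so restriction to the fixed points is injective. The classes $\cc(eS_\al)$ therefore form an orthogonal basis, and each has self-pairing $\prod_{i\in b_\al}(q_\al)_i^2\big/\prod_{i\in b_\al}(-(q_\al)_i^2)=(-1)^d$. On the other side, the classes $[eS_\al]=[eS_\al^*]$ form an orthonormal basis by Lemma \ref{orth} and Theorem \ref{window}(2).
\end{proof}

\section{Cells}
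In this section we show that the left cell of $\al\in\cP$ is recorded by the cone $\Sigma^!_\al$ and its right cell by the cone $\Sigma_\al$. Unimodularity is needed only in Section \ref{sec:bbd}.

\subsection{Left and right cells}
Write $\al\le_L\be$ if $\Ann L_\be^\bL\subset\Ann L_\al^\bL$. A bimodule is {\bf Harish-Chandra} if it is finitely generated on each side, is locally finite for $\operatorname{ad}\hat\xi$, and has a good filtration whose associated graded is supported on the diagonal of $\fM_0\times\fM_0$. Write $\al\le_R\be$ if $L_\al^{\bL'}$ is a composition factor of $B\otimes_UL_\be^{\bL''}$ for some regular integral $\bL'$, $\bL''$ and some Harish-Chandra bimodule $B$. Let $\le_2$ be the preorder on $\cP$ generated by these two relations. Two sign vectors lie in the same {\bf left}, {\bf right}, or {\bf two-sided cell} if the corresponding relation holds in both directions.

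If $w\in\Sigma_\al^!$ has support $I_\al$, then $\sum|w_i||v_i|=w\cdot v$ is constant on the weights $v$ of $L_\al^\bL$. These weights are also stable under adding $\Sigma_\al\cap\Lambda_0$. Hence
\begin{equation}\label{finite}
\text{$h_i$ has finitely many eigenvalues on $L_\al^\bL$ if and only if $i\in I_\al$.}
\end{equation}

\begin{proposition}\label{left}
We have $\al\le_L\be$ if and only if $\Sigma_\be^!\subset\Sigma_\al^!$, that is, if and only if $I_\be\subset I_\al$ and $\al$ agrees with $\be$ on $I_\be$.
\end{proposition}

\begin{proof}
For $i\in I_\be$, the module $L_\be^\bL$ is killed by a polynomial in $h_i$ whose roots all have sign $\be_i$. If $\al\le_L\be$, the same polynomial kills $L_\al^\bL$, so $i\in I_\al$ and $\al_i=\be_i$.

For the converse, note that $\Ann L_\be^\bL$ is stable under $\operatorname{ad}h_i$, so it is spanned by elements $m_zf(h)$. Such an element kills $L_\be^\bL$ exactly when $f(v)=0$ for all $v\in\bL$ such that $v$ and $v+z$ have sign $\be$. Suppose that it does, and let $v,v+z\in\bL$ have sign $\al$. They have sign $\be$ on $I_\be$, so $f(v+z')=0$ for all $z'\in\Lambda_0$ sufficiently deep in $\Sigma_\be$. These $z'$ are Zariski dense in $F_\be$, so $f(v)=0$. Hence $m_zf(h)$ kills $L_\al^\bL$.
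\end{proof}

\begin{proposition}\label{right}
If $\al\le_R\be$, then $\Sigma_\al\subset\Sigma_\be$. If $\Sigma_\al=\Sigma_\be$, then $\al\le_R\be$.
\end{proposition}

\begin{proof}
The module $\gr L_\al^{\bL'}$ is a nonzero $K$-isotypic component of the domain $\C[W_\al]$, so its support is $C_{0,\al}$. Neither tensoring with a Harish-Chandra bimodule nor passing to a subquotient can enlarge such a support. Thus $\al\le_R\be$ implies $C_{0,\al}\subset C_{0,\be}$. For $z\in\Lambda_0$, the symbol of $m_z$ is nonzero on $C_{0,\al}$ exactly when $z\in\Sigma_\al$, which gives the first claim.

Now let $\Sigma_\al=\Sigma_\be$, so that $\al$ and $\be$ agree outside $I=I_\al=I_\be$. Let $\D'$ be the Weyl algebra on the variables outside $I$, and let $N$ be the simple $\D'$-module that is a tensor factor of both $\D_{(\al)}$ and $\D_{(\be)}$. Decompose $L_\al^\bL$ and $L_\be^\bL$ according to the eigenvalues of the $h_i$ with $i\in I$. By \eqref{finite}, each is a finite sum of pieces, and each piece is the part of $N$ with weights in one coset of $\Lambda_0\cap F_\al$.

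Let $B\subset\Hom_\C(L_\be^\bL,L_\al^\bL)$ consist of the matrices whose entries are given by elements of $\D'$ with weights in the appropriate cosets. It is a sub-bimodule, since $U$ acts on both modules by such matrices. It is nonzero, since $N$ is simple. Hence $B\otimes_UL_\be^\bL$ surjects onto $L_\al^\bL$.

Filter $B$ by the degrees of the entries. The symbol of any monomial of $U$ that involves an index in $I$ acts by zero on both sides of $\gr B$. The other symbols span the ring $\gr(U\cap\D')$, whose left and right actions agree. Over this ring $\gr B$ is a quotient of a finite sum of modules of torus covariants, so it is finitely generated. Finally, $\operatorname{ad}\hat\xi$ acts semisimply. Thus $B$ is Harish-Chandra.
\end{proof}

\subsection{Two-sided cells}

\begin{proposition}\label{two}
We have $\al\le_2\be$ if and only if $I_\be\subset I_\al$, or equivalently $F_\al\subset F_\be$.
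\end{proposition}

\begin{proof}
The condition is necessary by the last two propositions. Suppose that it holds, and put $J=I_\al\smallsetminus I_\be$. In $\R^J$, the orthogonal complement of the projection of $F_\be$ is
$$E=\{w|_J\mid w\in V^\perp,\ \supp w\subset I_\al\}.$$
Start with an interior point of $\Delta_\be$ and add a suitable element of $F_\be$. This gives $p\in\eta$ with sign $\be$ on $I_\be$ and with $p|_J\in E$. The cone $\Sigma_\al^!$ supplies a vector of full support in $E$. After adding a small multiple of it, which moves $\eta$ only within its chamber, we may assume that $p|_J$ has full support.

Choose $w\in V^\perp$ supported in $I_\al$ with $w|_J=p|_J$, and add to it a large element of $\Sigma_\be^!$ with support $I_\be$. Then $w$ and $p$ have the same nonzero signs on $I_\al$. Let $\ga$ have these signs on $I_\al$ and agree with $\al$ elsewhere. Since $w\in\Sigma_\ga^!$, the cone $\Sigma_\ga$ vanishes on $I_\al$ and therefore equals $\Sigma_\al$. So $\ga$ is bounded and $I_\ga=I_\al$. Every element of $\Sigma_\ga^!$ now pairs nonnegatively with $p$, so $\ga$ is feasible by (LP1). We conclude that $\al\le_R\ga\le_L\be$.
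\end{proof}

Gale duality interchanges $\Sigma_\al$ with $\Sigma_\al^!$, and by (LP2) it replaces $I_\al$ with its complement. We obtain the following.

\begin{corollary}\label{dualcells}
The identification $\cP=\cP^!$ interchanges left and right cells. It preserves two-sided cells and reverses their order.
\end{corollary}

\subsection{The BBD filtration}\label{sec:bbd}
A {\bf flat} is a subspace $F\subset V$ cut out by coordinates. Let $\fM_0^F$ be the set of closed $K$-orbits on which $x_i=y_i=0$ for exactly those coordinates $i$ that vanish on $F$. By \cite[\S 2]{PW}, these sets stratify $\fM_0$, the closure order is inclusion of flats, and $\dim\fM_0^F=2\dim F$. Furthermore, $\nu$ is semismall and topologically locally trivial along each stratum. The decomposition theorem \cite{BBD} gives a canonical splitting
$$R\nu_*\C_\fM[2d]=\bigoplus_F\cK_F,$$
where $\cK_F$ is the intersection complex of a local system on $\fM_0^F$. (It is nonzero only for the coloop-free flats, which index the symplectic leaves.) Thus $H^{2d}_\bT(\fM;\C)$ is the sum of the spaces $\mathcal H_F:=H^0_\bT(\fM_0;\cK_F)$.

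The {\bf BBD filtration} has terms $\bigoplus_{F'\supset F}\mathcal H_{F'}$. The {\bf cell filtration} is obtained by spanning the classes of projectives over upper sets for $\le_2$. In view of Proposition \ref{two}, the next theorem identifies them.

\begin{theorem}\label{bbd}
Let $\cY$ be a set of flats that is closed under passing to larger flats. Then $\bigoplus_{F\in\cY}\mathcal H_F$ is spanned by the classes $\cc(Ae_\al)$ with $F_\al\in\cY$.
\end{theorem}

\begin{proof}
A face $\tau$ of $\Sigma_\al$ gives a torus orbit of dimension $\dim\tau$ in $C_{0,\al}$, and this orbit lies in the stratum indexed by the span of $\tau$. So the generic point of $C_{0,\al}$ lies in $\fM_0^{F_\al}$, and $\fM_0^+$ meets each $\fM_0^{F}$ in complex codimension at least $\dim F$.

Let $Z$ be the intersection of $\fM_0^+$ with the closed set $\bigcup_{F'\notin\cY}\fM_0^{F'}$. Consider the map that forgets supports,
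\begin{equation}\label{supports}
\bigoplus_FH^0_{\bT,Z}(\fM_0;\cK_F)\longrightarrow\bigoplus_F\mathcal H_F.
\end{equation}
Its source is the Borel--Moore homology of $\nu^{-1}(Z)\subset\fM^+$ in degree $2d$, which has basis $\{[C_\al]\mid\al\in\cP,\ F_\al\notin\cY\}$. When $\cY$ is empty, \eqref{supports} is an isomorphism by Proposition \ref{cycles}. For general $\cY$ and $F\notin\cY$, the support of $\cK_F$ meets $\fM_0^+$ inside $Z$, so the summand indexed by $F$ still maps isomorphically to $\mathcal H_F$.

If $F\in\cY$, the summand vanishes. Indeed, for $F'\notin\cY$ the $!$-restriction of $\cK_F$ to $\fM_0^{F'}$ has locally constant cohomology in degrees greater than $-2\dim F'$. Taking supports in $Z$ raises this bound by at least $2\dim F'$. Therefore
$$\operatorname{span}\{\cc(L_\al^\bL)\mid F_\al\notin\cY\}=\bigoplus_{F\notin\cY}\mathcal H_F.$$

The integration pairing is induced by the Verdier self-duality of $R\nu_*\C_\fM[2d]$. There are no nonzero maps between intersection complexes with different supports, so the $\mathcal H_F$ are mutually orthogonal. The classes of simples and projectives are dual bases for the Euler form. Taking perpendicular spaces and applying Proposition \ref{cycles} proves the theorem.
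\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
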